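\documentclass[11pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\p}{\partial}

\title[Recovery of a buried conductor from the static limit]
{Recovery of a buried conductor and its surrounding medium from the static limit of Maxwell's system}
\author{Claude}
\date{Autonomous unpublished manuscript}

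\begin{document}

\begin{abstract}
We revisit two theorems of Deng, Liu and Liu: the low-frequency far-field patterns of one plane wave determine a perfect conductor buried in an unknown dielectric, and they determine the permittivity if it is constant. We give short proofs, in which no integral equation is solved and no asymptotic expansion is computed. They rest on two orthogonality relations that do not contain the frequency and therefore survive in the static limit. The admissibility condition on the conductors and the condition on the boundary values of the permittivity are removed. To recover the conductor, we assume that one of the two conductors being compared has no handles. The original statement omits this hypothesis, but its proof needs it for both conductors, as we show. The case in which both have handles is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

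This paper deals with the identification of a perfectly conducting body that lies inside an unknown dielectric, from electromagnetic waves measured far away. Our aim is a short proof of the known uniqueness theorems. We begin with the scattering model.

Let $B$ and $\Omega$ be bounded domains in $\RR^3$ with $\overline B\subset\Omega$. The conductor $B$ is a Lipschitz domain whose exterior $D:=\RR^3\setminus\overline B$ is connected. The permeability is a constant $\mu_0$. The relative permittivity $n:=\epsilon/\epsilon_0\in L^\infty(D)$ is real, has a positive lower bound, and equals $1$ outside $\Omega$. Fix a unit vector $\bd$ and a nonzero polarisation $\bp\in\RR^3$ orthogonal to it, and put $\bh:=\bd\times\bp\neq0$. Write $k:=\omega\sqrt{\epsilon_0\mu_0}$ for the wavenumber. We multiply the electric field by $\sqrt{\epsilon_0}$ and the magnetic field by $\sqrt{\mu_0}$. The total fields $\bE,\bH\in H_{loc}(\mathrm{curl};D)$ then satisfy
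\begin{equation}\label{eq:max}
\left\{
\begin{aligned}
&\nabla\times\bE=ik\bH,\qquad \nabla\times\bH=-ikn\bE &&\text{in } D,\\
&\nu\times\bE=0 &&\text{on }\p B,\\
&\bE=\bp\, e^{ikx\cdot\bd}+\bE^s,\qquad \bH=\bh\, e^{ikx\cdot\bd}+\bH^s &&\text{in } D,\\
&|x|\,(\bH^s\times\hat x-\bE^s)\to0 &&\text{as }|x|\to\infty,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the outward normal and $\hat x=x/|x|$. The far-field pattern is defined by
\[
\bE^s(x)=\frac{e^{ik|x|}}{|x|}\Big\{\bE^\infty(\hat x,k)+\Ocal(|x|^{-1})\Big\}.
\]
The inverse problem is to find $B$, and if possible $n$, from $\bE^\infty(\hat x,k)$ for all $\hat x$ and all small $k$.

For an obstacle in a known medium, uniqueness proofs go back to Schiffer's idea of studying the field in the region between two candidates; see \cite{CK}. Liu and Liu \cite{LL} showed in acoustics that low frequencies separate the obstacle from an unknown medium. Deng, Liu and Liu \cite{DLL} carried this over to \eqref{eq:max}. Their Theorem 4.1 states that the data for $\omega\in(0,\omega_0)$ determine $B$. It assumes that $n$ is constant on $\p B$ and that the two candidates are \emph{admissible}, which means that the divergence theorem is valid in a region between them. Their Theorem 4.2 states that, once $B$ and $\Omega$ are given, the data determine a permittivity that is constant in $\Omega\setminus\overline B$. Both proofs depend on the expansion in $\omega$ of a coupled system of volume and surface integral equations.

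Theorems \ref{thm:B} and \ref{thm:n} below give these conclusions for Lipschitz conductors, without admissibility, without any condition on $n$ at $\p B$, and from any sequence of frequencies tending to zero. One point of scope must be made clear. We say that $B$ has \emph{no handles} if every smooth curl-free field in $D$ is a gradient. This means that $\p B$ has genus zero, and it holds if $B$ or $D$ is simply connected. Theorem \ref{thm:B} assumes that one of the two candidates has no handles. No such hypothesis is written in \cite[Theorem 4.1]{DLL}. However, the proof there uses, for each candidate, the inverse of a static boundary operator that has a kernel as soon as there is a handle (Section \ref{sec:handles}). We thus cover every case in which that proof applies, and also the case where just one candidate has handles. If both have handles, the assertion is proved neither in \cite{DLL} nor here. Theorem \ref{thm:n} needs no topological hypothesis.

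We keep the guiding idea of \cite{LL,DLL}: the static magnetic field sees only the conductor, and the static electric field then reveals the medium. The simplification is that no formula for these fields is required. Two orthogonality relations, valid at every frequency, give the static limit and both uniqueness theorems. The techniques we combine are classical. Static limits are obtained by compactness, in far greater generality, by Pauly \cite{Pa} and Osterbrink and Pauly \cite{OP}; we prove the simple case we need. The magnetic orthogonality relation is a weak form of the boundary and flux conditions discussed in \cite{EGGKO}. The identity used for the medium is the monotonicity identity of the inverse conductivity problem \cite{KSS,Ik}.

Section 2 fixes notation and quotes three standard results. The passage to zero frequency is made in Section 3. Section 4 contains the two uniqueness theorems and the discussion of handles.

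\section{Preliminaries on vector fields}

\subsection{Notation}
Fields on $D$ are extended by zero to $B$. The subscript $loc$ means square integrability on bounded sets, up to the boundary $\p B$. The dot product is bilinear, and $1_G$ is the indicator function of a set $G$. We fix $R$ with $\overline\Omega\subset\{|x|<R\}$. We put $\chi_\rho(x):=\chi(x/\rho)$, where $\chi\geq0$ is smooth, equals $1$ for $|x|\leq1$ and vanishes for $|x|\geq2$.

If $\bU,\bV\in H_{loc}(\mathrm{curl};D)$, one of them has bounded support, and $\nu\times\bU=0$ on $\p B$, then Green's formula (see \cite[Chapter 3]{Mo}) reads
\begin{equation}\label{eq:green}
\int_D(\nabla\times\bU)\cdot\bV\,dx=\int_D\bU\cdot(\nabla\times\bV)\,dx .
\end{equation}
In particular, the first equation of \eqref{eq:max} holds in all of $\RR^3$ for the extended fields.

\subsection{Three standard results}\mbox{}

\smallskip
\noindent\textbf{(A) Radiating fields} \cite[Chapter 6]{CK}. By Rellich's lemma, $\bE^\infty$ determines $\bE^s$ and $\bH^s$ in $\{|x|>R\}$. Let $S:=\{|y|=2R\}$ and $\Gamma:=e^{ik|x-y|}/(4\pi|x-y|)$. For $|x|>2R$ one has the Stratton--Chu formula
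\[
\bE^s(x)=\nabla\times\int_S\Gamma\,\nu\times\bE^s\,ds_y-\nabla\int_S\Gamma\,\nu\cdot\bE^s\,ds_y+ik\int_S\Gamma\,\nu\times\bH^s\,ds_y ,
\]
and the same formula with $(\bE^s,\bH^s)$ replaced by $(\bH^s,-\bE^s)$.

\smallskip
\noindent\textbf{(B) Compact embedding} \cite{We,Pi}. Let $\beta\in L^\infty(D)$ be real with a positive lower bound. Suppose that $\bV_m$, $\nabla\times\bV_m$ and $\nabla\cdot(\beta\bV_m)$ are bounded in $L^2$ on each bounded subset of $D$. If $\nu\times\bV_m=0$ on $\p B$ for all $m$, or $\nu\cdot\beta\bV_m=0$ on $\p B$ for all $m$, then a subsequence of $\bV_m$ converges in $L^2_{loc}$.

\smallskip
\noindent\textbf{(C) The Neumann condition holds almost everywhere} \cite{JK,Ve}. Let $\psi\in H^1_{loc}(D)$ be harmonic, with $\nabla\psi=\bh+\Ocal(|x|^{-2})$ at infinity and $\p_\nu\psi=0$ weakly on $\p B$. Then the nontangential maximal function of $\nabla\psi$ is in $L^2(\p B)$. At almost every point of $\p B$, the field $\nabla\psi$ has a nontangential limit, which is tangent to $\p B$. This is the $L^2$ theory of the exterior Neumann problem, applied to $\psi-\bh\cdot x$.

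\section{Orthogonality relations and low frequency limit}

\begin{lem}\label{le:orth}
Every solution of \eqref{eq:max} with $k>0$ satisfies
\begin{equation}\label{eq:H}
\int_D\bH\cdot\bF\,dx=0
\end{equation}
for all $\bF\in L^2(D)^3$ that have bounded support and are curl-free in $D$, and
\begin{equation}\label{eq:E}
\int_Dn\bE\cdot\nabla\varphi\,dx=0
\end{equation}
for all $\varphi\in H^1(\RR^3)$ that have bounded support and are constant on $B$.
\end{lem}

\begin{proof}
Apply \eqref{eq:green} with $(\bU,\bV)=(\bE,\bF)$ and with $(\bU,\bV)=(\nabla\varphi,\bH)$, and divide by $k$.
\end{proof}

Testing \eqref{eq:H} with gradients gives $\nabla\cdot\bH=0$ in $\RR^3$; that is, $\nabla\cdot\bH=0$ in $D$ and $\nu\cdot\bH=0$ on $\p B$. Likewise, \eqref{eq:E} gives $\nabla\cdot(n\bE)=0$ in $D$.

We call two fields $\bE,\bH\in L^2_{loc}$, vanishing in $B$, a \emph{static pair with data} $(\mathbf a,\mathbf b)\in\RR^3\times\RR^3$ if they satisfy \eqref{eq:H}, \eqref{eq:E} and
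\[
\nabla\times\bE=0\ \text{ in }\RR^3,\qquad \nabla\times\bH=0\ \text{ in }D,\qquad |\bE-\mathbf a|+|\bH-\mathbf b|=\Ocal(|x|^{-2})\ \text{ as }|x|\to\infty .
\]
For such a pair, $\bE=\nabla u$ with $u\in H^1_{loc}(\RR^3)$ constant on $B$. The field $\bH$ is curl-free and divergence-free in $D$, so it is harmonic, and hence analytic, there.

\begin{lem}\label{le:zero}
A static pair with data $(0,0)$ vanishes.
\end{lem}

\begin{proof}
Write $\bE=\nabla u$ as above, and $\bH=\nabla v$ in the simply connected set $\{|x|>R\}$. Both gradients are $\Ocal(|x|^{-2})$, so after adding constants we have $u,v=\Ocal(|x|^{-1})$. For $\rho>R$, the field
\begin{equation}\label{eq:F}
\bF:=\chi_\rho\overline{\bH}+\overline v\,\nabla\chi_\rho
\end{equation}
is curl-free in $D$, since it equals $\overline\bH$ for $|x|<\rho$ and $\nabla(\chi_\rho\overline v)$ for $|x|>R$. Insert it in \eqref{eq:H}, insert $\varphi=\chi_\rho\overline u$ in \eqref{eq:E}, and add. This gives
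\[
\int_D\chi_\rho\big(n|\bE|^2+|\bH|^2\big)\,dx=-\int_{\rho<|x|<2\rho}(\overline u\,\bE+\overline v\,\bH)\cdot\nabla\chi_\rho\,dx=\Ocal(\rho^{-1}).
\]
Now let $\rho\to\infty$.
\end{proof}

\begin{lem}\label{le:limit}
Every sequence of solutions of \eqref{eq:max} with $k\to0$ has a subsequence that converges in $L^2_{loc}$ to a static pair with data $(\bp,\bh)$.
\end{lem}

\begin{proof}
Assume $k\leq1$ and put $N:=1+\|(\bE,\bH)\|_{L^2(|x|<3R)}$. Below, $C$ does not depend on $k$. The components of $\bE^s$ and $\bH^s$ solve $\Delta w+k^2w=0$ for $|x|>R$. By interior estimates they are bounded by $CN$ on $S$, and (A) yields
\begin{equation}\label{eq:far}
|\bE^s(x)|+|\bH^s(x)|\leq CN\big(|x|^{-2}+k\big)\qquad\text{for }|x|\geq3R .
\end{equation}
Hence $\bE/N$ and $\bH/N$ are bounded in $L^2_{loc}$, and by \eqref{eq:max} so are their curls in $D$. We may thus apply (B) to $\bE/N$ with $\beta=n$, and to $\bH/N$ with $\beta=1$. Along a subsequence,
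\[
(\bE,\bH)/N\to(\bE_0,\bH_0)\ \text{ in }L^2_{loc},\qquad 1/N\to\alpha\in[0,1].
\]
Passing to the limit in \eqref{eq:max}, \eqref{eq:H}, \eqref{eq:E} and \eqref{eq:far}, we see that $(\bE_0,\bH_0)$ is a static pair with data $(\alpha\bp,\alpha\bh)$. The definition of $N$ gives
\[
\alpha+\|(\bE_0,\bH_0)\|_{L^2(|x|<3R)}=1 ,
\]
so Lemma \ref{le:zero} excludes $\alpha=0$. Therefore $(\bE,\bH)\to(\bE_0,\bH_0)/\alpha$.
\end{proof}

\section{Uniqueness results}

Let $(B_j,\Omega_j,n_j)$, $j=1,2$, be two scatterers as in Section 1, with exteriors $D_j$, and take $R$ large enough for both. We compare their far-field patterns for the same $\bd$ and $\bp$, under the hypothesis that
\begin{equation}\label{eq:data}
\bE_1^\infty(\cdot,k_m)=\bE_2^\infty(\cdot,k_m)\quad\text{for a sequence of positive numbers }k_m\to0 .
\end{equation}
By Lemma \ref{le:limit}, the total fields converge along a common subsequence to static pairs with data $(\bp,\bh)$. From now on, $(\bE_j,\bH_j)$ denotes these static pairs. Rellich's lemma gives, in the limit,
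\begin{equation}\label{eq:same}
\bE_1=\bE_2,\qquad \bH_1=\bH_2\qquad\text{for }|x|>R .
\end{equation}

\subsection{Recovery of the conductor}

\begin{thm}\label{thm:B}
Suppose that at least one of $B_1$, $B_2$ has no handles. If \eqref{eq:data} holds, then $B_1=B_2$, whatever the media $(\Omega_1,n_1)$ and $(\Omega_2,n_2)$ are.
\end{thm}

\begin{proof}
Say $B_1$ has no handles, so that $\bH_1=\nabla\psi$ in $D_1$. As $B_1$ is Lipschitz, $\psi$ extends to a function in $H^1_{loc}(\RR^3)$. Let $G$ be the unbounded component of $D_1\cap D_2$. By \eqref{eq:same} and analyticity,
\[
\bH_1=\bH_2=\nabla\psi\quad\text{in }G .
\]

\emph{Step 1.} We check that no flux crosses $\p G$, that is,
\begin{equation}\label{eq:flux}
\int_G\bH_1\cdot\nabla\varphi\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty(\RR^3)$. First let $\varphi$ be a Lipschitz function with compact support in $D_1$. The field $1_G\nabla\varphi$ is curl-free in $D_2$, because $1_G$ is locally constant in $D_1\cap D_2$ and $\varphi$ vanishes near $\overline{B_1}$. So \eqref{eq:flux} follows for such $\varphi$ from \eqref{eq:H} for $\bH_2$.

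By a partition of unity, it remains to treat smooth $\varphi$ supported in a small chart in which $D_1=\{t>0\}$, where $t:=x_3-g(x')$ and $g$ is Lipschitz. Put $\eta_\delta:=\min\{1,(t/\delta-1)^+\}$. The case just proved, applied to $\eta_\delta\varphi$, gives
\[
\Big|\int_G\eta_\delta\,\bH_1\cdot\nabla\varphi\,dx\Big|
=\Big|\int_G\varphi\,\bH_1\cdot\nabla\eta_\delta\,dx\Big|
\leq\frac1\delta\int_\delta^{2\delta}\!\!\int\big|\varphi\,\nabla\psi\cdot(-\nabla g,1)\big|\big(x',g(x')+t\big)\,dx'\,dt .
\]
The vector $(-\nabla g,1)$ is normal to $\p B_1$. By (C) and dominated convergence, the inner integral tends to zero as $t\to0$. Letting $\delta\to0$ proves \eqref{eq:flux}.

\emph{Step 2.} For $j=1,2$, the field $\bW_j:=(1-1_G)\bH_j=\bH_j-1_G\bH_1$ has bounded support. By \eqref{eq:flux} it is divergence-free in $\RR^3$, so $\int_{\RR^3}\bW_j\cdot\nabla\overline\psi\,dx=0$. The field $\bH_j-\nabla\psi$ is curl-free in $D_j$ and vanishes in $G$. Hence \eqref{eq:H} gives
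\[
0=\int_{D_j}\bH_j\cdot\overline{(\bH_j-\nabla\psi)}\,dx
=\int_{\RR^3}\bW_j\cdot\overline{(\bH_j-\nabla\psi)}\,dx
=\int_{\RR^3}|\bW_j|^2\,dx .
\]
Thus $\bH_1=1_G\bH_1=\bH_2$ almost everywhere in $\RR^3$. In particular, $\bH_1$ vanishes in the open set $D_1\cap B_2$. But $\bH_1$ is analytic in the connected set $D_1$ and tends to $\bh\neq0$ at infinity, so $D_1\cap B_2$ is empty. In the same way, $D_2\cap B_1$ is empty. Therefore $\overline{B_1}=\overline{B_2}$, and $B_1=B_2$ because both domains are Lipschitz.
\end{proof}

\begin{rem}
The result (C) enters only in Step 1. That step justifies the use of the divergence theorem between the two conductors, which in \cite{DLL} is provided by the admissibility assumption. Ramm \cite{Ra} treats the same issue in acoustic scattering by means of sets of finite perimeter.
\end{rem}

\subsection{Recovery of the permittivity}

\begin{thm}\label{thm:n}
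Let $B_1=B_2=B$ and $\Omega_1=\Omega_2=\Omega$, and let $n_1$ and $n_2$ be constant in $\Omega\setminus\overline B$. If \eqref{eq:data} holds, then $n_1=n_2$.
\end{thm}

\begin{proof}
Write $\bE_j=\nabla u_j$ with $u_j$ constant on $B$. By \eqref{eq:same} we may take $u_1=u_2$ for $|x|>R$. Put $K:=D\cap\{|x|<R\}$. Use \eqref{eq:E} for both media with $\varphi=\chi_R\overline{u_1}$, and subtract. Then use it for the second medium with $\varphi=\overline{u_1-u_2}$, and conjugate. The two results are
\[
\int_K(n_1\bE_1-n_2\bE_2)\cdot\overline{\bE_1}\,dx=0,\qquad
\int_Kn_2\,\overline{\bE_2}\cdot(\bE_1-\bE_2)\,dx=0 .
\]
Their difference is
\[
\int_K\Big((n_1-n_2)|\bE_1|^2+n_2|\bE_1-\bE_2|^2\Big)\,dx=0 .
\]
Suppose that the constants differ, say $n_1>n_2$ in $\Omega\setminus\overline B$. Then $\bE_1=0$ there, so $n_1\bE_1=\bE_1$ throughout $D$. Consequently $\bE_1$ is both curl-free and divergence-free in $D$, and hence analytic. As it vanishes in an open set, it vanishes in $D$. This is impossible, because $\bE_1\to\bp\neq0$ at infinity.
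\end{proof}

Taken together, the two theorems show that the data determine both a conductor without handles and a constant permittivity around it in a given domain $\Omega$.

\subsection{Conductors with handles}\label{sec:handles}

This subsection is not used in the proofs above. It explains the topological hypothesis.

The expansions of \cite{DLL} contain $(I/2+\mathcal M_B^0)^{-1}$. Here $(I/2+\mathcal M_B^0)\Phi$ is the exterior tangential trace of $\nabla\times\int_{\p B}\Gamma\,\Phi\,ds$ at $k=0$. If $B$ has a handle, there is a nonzero field $\bZ$ in $B$ that is curl-free, divergence-free and tangent to $\p B$. By the interior Stratton--Chu formula at $k=0$, the field $\nabla\times\int_{\p B}\Gamma\,\nu\times\bZ\,ds$ equals $-\bZ$ in $B$ and $0$ in $D$. Thus $\nu\times\bZ$ is a nonzero element of the kernel, and the inverse does not exist. This is well known; see \cite[Chapter 5]{CK83} and \cite{EGGKO}.

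A different representation of the fields would not repair the argument. The proof in \cite{DLL} takes the static magnetic field to be a gradient, and infers $B_1=B_2$ from the agreement of the two static magnetic fields. Both steps fail for the following rings.

Let $\bh=\be_3$, let $(r,\theta,z)$ be cylindrical coordinates, and let $s$ be the distance to the circle $L:=\{r=1,\ z=0\}$. The vector potential of a unit current in $L$ is
\[
\frac1{4\pi}\oint_L\frac{dy}{|x-y|}=a(r,z)\,\be_\theta,\qquad
a=\frac1{4\pi}\int_0^{2\pi}\frac{\cos\gamma\,d\gamma}{\sqrt{s^2+4r\sin^2(\gamma/2)}} .
\]
As $s\to0$, one has $a\sim(2\pi)^{-1}\log(1/s)$ and $\p_sa\sim-(2\pi s)^{-1}$, uniformly on the rays normal to $L$. Choose $s_0<1/2$ such that $\p_s(a/r)\leq-1$ for $0<s\leq s_0$. Then choose $\tau>0$ so small that $\Psi:=r^2/2-\tau ra$ is positive for $s=s_0$. For small $|\lambda|$, the function $(\Psi-\lambda\cos\theta)/r^2$ increases along each ray, with positive derivative, from $-\infty$ at $s=0$ to a positive value at $s=s_0$. Hence the sets
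\[
B_\lambda:=L\cup\{0<s<s_0,\ \Psi<\lambda\cos\theta\}
\]
are smooth solid tori, and they differ for different $\lambda$.

Put $\bA:=\Psi\nabla\theta=\frac12\be_3\times x-\tau a\,\be_\theta$ and $\bH_*:=\nabla\times\bA$. Away from $L$, the field $\bH_*$ is smooth and curl-free, and $\bH_*=\be_3+\Ocal(|x|^{-2})$ at infinity. Take $\kappa\in C_c^\infty(\{s<1\})$ with $\kappa=1$ for $s\leq1/2$. Then $\bA-\lambda\nabla(\kappa\sin\theta)$ is also a vector potential of $\bH_*$, and on $\p B_\lambda$ it equals $(\Psi-\lambda\cos\theta)\nabla\theta=0$. By \eqref{eq:green}, $\bH_*$ satisfies \eqref{eq:H} in the exterior of $B_\lambda$. Apply Lemma \ref{le:zero}, with zero electric part, to the difference between $\bH_*$ and the static magnetic field of $B_\lambda$. It shows that the two coincide outside $B_\lambda$, for every surrounding medium.

So all the rings $B_\lambda$ have the same static magnetic field outside a ball. Moreover, this field has circulation $\pm\tau$ around the ring, so it is not a gradient. We do not claim that the rings have equal far-field patterns at positive frequencies. The example shows that the case of two conductors with handles requires information beyond the static magnetic field.

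\begin{thebibliography}{99}

\bibitem{CK83} D. Colton and R. Kress, \emph{Integral Equation Methods in Scattering Theory}, Wiley, New York, 1983.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, New York, 2013.

\bibitem{DLL} Y. Deng, H. Liu and X. Liu, \emph{Recovery of an embedded obstacle and the surrounding medium for Maxwell's system}, J. Differential Equations \textbf{267} (2019). Our references and comments concern the version arXiv:1801.02008.

\bibitem{EGGKO} C. L. Epstein, Z. Gimbutas, L. Greengard, A. Kl\"ockner and M. O'Neil, \emph{A consistency condition for the vector potential in multiply-connected domains}, IEEE Trans. Magn. \textbf{49} (2013), 1072--1076; arXiv:1203.3993.

\bibitem{Ik} M. Ikehata, \emph{Size estimation of inclusion}, J. Inverse Ill-Posed Probl. \textbf{6} (1998), 127--140.

\bibitem{JK} D. S. Jerison and C. E. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. \textbf{4} (1981), 203--207.

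\bibitem{KSS} H. Kang, J. K. Seo and D. Sheen, \emph{The inverse conductivity problem with one measurement: stability and estimation of size}, SIAM J. Math. Anal. \textbf{28} (1997), 1389--1405.

\bibitem{LL} H. Liu and X. Liu, \emph{Recovery of an embedded obstacle and its surrounding medium from formally determined scattering data}, Inverse Problems \textbf{33} (2017), 065001; arXiv:1610.05836.

\bibitem{Mo} P. Monk, \emph{Finite Element Methods for Maxwell's Equations}, Oxford University Press, 2003.

\bibitem{OP} F. Osterbrink and D. Pauly, \emph{Low frequency asymptotics and electro-magneto-statics for time-harmonic Maxwell's equations in exterior weak Lipschitz domains with mixed boundary conditions}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:1911.06871.

\bibitem{Pa} D. Pauly, \emph{Low frequency asymptotics for time-harmonic generalized Maxwell equations in nonsmooth exterior domains}, Adv. Math. Sci. Appl. \textbf{16} (2006); arXiv:1105.4066.

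\bibitem{Pi} R. Picard, \emph{An elementary proof for a compact imbedding result in generalized electromagnetic theory}, Math. Z. \textbf{187} (1984), 151--164.

\bibitem{Ra} A. G. Ramm, \emph{Uniqueness theorems for inverse obstacle scattering in Lipschitz domains}, arXiv:math-ph/0001015.

\bibitem{Ve} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. \textbf{59} (1984), 572--611.

\bibitem{We} C. Weber, \emph{A local compactness theorem for Maxwell's equations}, Math. Methods Appl. Sci. \textbf{2} (1980), 12--25.

\end{thebibliography}

\end{document}
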